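# Gravitational instantons of type $E_k$ and a Gibbons–Hawking ansatz for every spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ionaş described the gravitational instantons of type $D_k$ by elliptic integrals, using an $\mathcal O(4)$ analogue of the Gibbons–Hawking ansatz. We give an ansatz for $\mathcal O(2j)$, for every $j\ge2$ and every dimension, and prove a precise form of his conjecture on the number of functions it needs. We then obtain formulas for the metrics and twistor lines of all ALE instantons of types $E_6,E_7,E_8$. The functions involved are integrals of a complete elliptic integral over the edges of a cube, an octahedron and a dodecahedron.

## 1. Results

### 1.1 What was known

Kronheimer [Kr1, Kr2] constructed and classified the ALE instantons as hyperkähler quotients. In type $A_k$ the metrics are explicit [GH, H1].

In type $D_k$ they were computed by Cherkis–Kapustin [CK] and Cherkis–Hitchin [CH], following Ivanov–Roček [IR]. The tool is the generalized Legendre transform (GLT) of Lindström–Roček [LR]. Ionaş [I] reduced these metrics to five explicit functions of five variables, subject to one constraint. He conjectured that for $\mathcal O(2j)$ the minimal data are the $2j+1$ central second derivatives of the GLT potential.

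Dunajski and Mason [DM] showed that a hyperkähler four-manifold whose twistor space fibres over $\mathcal O(n)$ is cut out by $n-3$ contour-integral constraints. Their two-forms are linear in $2n-3$ further integrals. They also observed that ALE twistor spaces are elliptic fibrations over such bundles, with elliptic integrals as transition functions. That observation is our starting point.

To my knowledge, the cocycle and contours giving the $E_k$ metrics have not been determined. Hitchin [H3] reports that the method used for $A_k$ and $D_k$ "proved impossible" for $E_k$, and that the quotient for $E_8$ involves 357 quadratic equations in 480 variables. The explicit results for $E_k$ concern the asymptotics [A] and, for circle-invariant metrics, the central sphere [H2] and the linear system containing the projected twistor lines [H3].

### 1.2 Conventions

Let $\mathcal P_k=H^0(\mathbb P^1,\mathcal O(k))$ be the polynomials of degree at most $k$ in $\zeta$. Put $\phi^*(\zeta)=\zeta^k\overline{\phi(-1/\bar\zeta)}$, and call $\phi$ *real* if $\phi^*=\phi$.

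A pseudo-hyperkähler structure is a closed form $\omega=\omega_0+\omega_1\zeta+\omega_2\zeta^2$ which at each point can be written
$$\omega=\sum_i s_i\,U_i\wedge U_i^*,\qquad U_i=u_i-\zeta\bar v_i,\qquad U_i^*=v_i+\zeta\bar u_i. \tag{1}$$
Here $u_i,v_i$ is a complex coframe and $s_i=\pm1$. The metric is $g=\sum s_i(|u_i|^2+|v_i|^2)$.

The twistor space is $\mathcal Z=M\times\mathbb P^1$ [HKLR]. On the fibre over $\zeta$, the $(1,0)$-forms are spanned by the $U_i(\zeta),U_i^*(\zeta)$. We write $\ell_m$ for the twistor line of $m\in M$.

A *multiplet* is a map $x$ from $M$ to the real elements of $\mathcal P_n$ which defines a holomorphic section of $\mathcal O(n)$ on $\mathcal Z$. Given $x$, we put
$$M^\circ=\{m:\ dx(\zeta)\ne0\text{ at }m\text{ for every }\zeta\in\mathbb P^1\}.$$

### 1.3 The ansatz

Fix $n=2j\ge4$ and $r\ge1$. Let $x=\sum_{a=0}^n x_a\zeta^a$, with $x_a\in\mathbb C^r$, range over an open set of real polynomials.

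A *field* is a family of smooth $\mathbb C^r$-valued functions $\psi_0,\dots,\psi_{n-4}$ such that:

* $\psi_{n-4-a}=(-1)^a\bar\psi_a$;
* $\partial\psi_a/\partial x_b=h_{a+b}$ for symmetric $r\times r$ matrices $h_0,\dots,h_{2n-4}$;
* $\partial h_{k,IJ}/\partial x_c^K$ is symmetric in $I,J,K$ and depends on $k,c$ only through $k+c$.

These conditions are linear, and they imply
$$h_{2n-4-k}=(-1)^k\bar h_k. \tag{2}$$

A GLT potential is a real function $L$ whose second derivatives are symmetric matrices $L_{x_ax_b}=h_{a+b-2}$. It gives the field $\psi_a=L_{x_{a+2}}$.

Let $H=(h_{a+b})_{0\le a,b\le n-2}$. We abbreviate $\sum h_{k,IJ}\,dx_a^I\wedge dx_b^J$ to $h_k\,dx_a\wedge dx_b$.

**Theorem A.** *For every field, $N=\{\psi=0,\ \det H\ne0\}$ is a pseudo-hyperkähler manifold of dimension $4r$, with*
$$\omega_k=\sum_{a\le k+j-2<b}h_{a+b-k-1}\,dx_a\wedge dx_b\qquad(k=0,1,2), \tag{3}$$
$$g^{-1}\big(dx(\zeta),dx(\eta)\big)=2(\zeta-\eta)^2\sum_{a,b}(H^{-1})_{ab}\,\zeta^a\eta^b. \tag{4}$$
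*If the field comes from a potential, this is the GLT structure.*

*Formula (3) uses only the $2j+1$ central functions $h_{j-2},\dots,h_{3j-2}$. This number is optimal. Namely, let $S$ be a set of indices stable under the conjugation $k\mapsto 2n-4-k$. Suppose a two-form whose coefficients are arbitrary functions of $x$ and $(h_k)_{k\in S}$ restricts to $\omega_0$ on $N$ for every potential. Then $|S|\ge2j+1$.*

The central functions correspond to the $(h_{IJ,m})_{|m|\le j}$ of [I]. The conjecture there (Remark 3 after Proposition 1) is informal. Theorem A proves it when a "description" means a formula in the variables $x$, restricted to the constraint locus. For $r=1$, the existence of some formula linear in $h$ is due to [DM].

### 1.4 The exceptional instantons

Take $X(u,v)$ from the following table.

| Type | $n$ | $X$ | Solid |
|---|---|---|---|
| $E_6$ | 6 | $uv(u^4-v^4)$ | cube |
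| $E_7$ | 8 | $u^8+14u^4v^4+v^8$ | octahedron |
| $E_8$ | 12 | $uv(u^{10}+11u^5v^5-v^{10})$ | dodecahedron |

Let $\Gamma\subset SU(2)$ be its stabilizer. Klein's generators of the invariants of $\Gamma$ [Kl] are, up to scale, $X$ and
$$Y=\Big(\frac{n-2}{n-1}\Big)^2(X_{uv}^2-X_{uu}X_{vv}),\qquad Z=\tfrac12(Y_uX_v-Y_vX_u).$$

Let $\mathfrak h$ be the corresponding real Cartan algebra. For $t\in\mathfrak h_{\mathbb C}$, the deformation $S_t$ of $\mathbb C^2/\Gamma$ is
$$z^2=y^3+Ay+B, \tag{5}$$
where
$$\begin{array}{lll}
E_6:&A=\varepsilon_2x^2+\varepsilon_5x+\varepsilon_8,&B=\kappa x^4+\varepsilon_6x^2+\varepsilon_9x+\varepsilon_{12},\\
E_7:&A=\kappa x^3+\varepsilon_8x+\varepsilon_{12},&B=\varepsilon_2x^4+\varepsilon_6x^3+\varepsilon_{10}x^2+\varepsilon_{14}x+\varepsilon_{18},\\
E_8:&A=\varepsilon_2x^3+\varepsilon_8x^2+\varepsilon_{14}x+\varepsilon_{20},&B=\kappa x^5+\varepsilon_{12}x^3+\varepsilon_{18}x^2+\varepsilon_{24}x+\varepsilon_{30}.
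\end{array}$$
We take $\kappa=-2^{14}3^3$ for $E_6,E_7$ and $\kappa=1200^3$ for $E_8$, so that $(X,Y,Z)$ satisfies (5) at $t=0$.

Each $\varepsilon_d(t)$ is a Weyl-invariant polynomial of degree $d$. These polynomials are computed in [KM, S], up to constant rescalings of the variables. We normalize $t$ to be, up to a real factor, the period point of $dy\wedge dx/2z$.

We use the following form of Kronheimer's results ([Kr1, Kr2]; see also [CS] and [H3, §2]).

* **(Q1)** There is a quaternionic vector space with an action of a compact group $G$ and moment map $\mu$. For real $\tau\in\mathfrak h\otimes\mathcal P_2$, the equation $\mu(\xi)=\tau$ means $\mu_{\mathbb C}(\xi+\zeta J\xi)=\tau(\zeta)$. Call $\tau$ *regular* if no root annihilates it. Then $M_\tau=\mu^{-1}(\tau)/G$ is complete and simply connected. Every ALE instanton of the given type arises in this way.
* **(Q2)** $M_0=\mathbb C^2/\Gamma$, and $G$ acts freely on $\mu^{-1}(0)\setminus\{0\}$.
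* **(Q3)** $X,Y,Z$ extend to homogeneous $G$-invariant polynomials whose values at $\xi+\zeta J\xi$ are multiplets $x,y,z$. For regular $\tau$, they exhibit the twistor fibre over $\zeta$ as the minimal resolution of $S_{\tau(\zeta)}$, and $\omega=dy\wedge dx/2z$. The surface $S_t$ is smooth unless a root vanishes on $t$.

The normal form (5) is compatible with reality, because it is reached from real generators by completing powers. The constant in $\omega$ is fixed at $t=0$ by the definition of $Z$. From now on $A$ and $B$ are evaluated at $x=x(\zeta)$, $t=\tau(\zeta)$.

**The graph.** For $q=(u,v)\ne0$ put $X_q(\zeta)=X(u-\zeta\bar v,v+\zeta\bar u)$, and define $Y_q,Z_q$ likewise. The function $\beta=Z_q^2/Y_q^3$ is Klein's quotient map for the rotation group of the solid. It equals $\infty,0,1$ at the vertices, edge midpoints and face centres. The edge graph of the solid is
$$\mathcal W_q=\beta^{-1}[-\infty,0].$$
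The zeros of $X_q$ are the face centres, and the zeros of $Y_q$ are the vertices. Off the graph put $w=Z_q/(Y_q\sqrt\beta)$, with the principal root. Then $w^2=Y_q$.

**The periods.** Orient the edges arbitrarily, and first take $x=X_q$, $\tau=0$. Along an open edge $\gamma$, exactly one root $e_1$ of $y^3+Ay+B$ is a positive multiple of $Y_q$. The multiple is $(1-\beta)^{1/2}$ for $E_7$, and $(1-\beta)^{1/3}$ otherwise. Choose $\sqrt{e_1}$ to be a positive multiple of the boundary value of $w$ from the left.

The three roots $e_1,e_2,e_3$ are distinct on the closed edge, and $e_1\neq0$. So these choices extend by continuity to the endpoints and to nearby $(x,\tau)$. Integrating along the ray $y=se_1$, $s\ge1$, define
$$\Pi_\gamma=\int_{e_1}^{\infty}\frac{dy}{\sqrt{y^3+Ay+B}}
=\frac{\pi}{\sqrt{e_1}\ \operatorname{agm}\big(\sqrt{1-e_2/e_1},\sqrt{1-e_3/e_1}\big)}. \tag{6}$$
Finally put
$$\psi_a=\frac1{2\pi i}\sum_\gamma\int_\gamma\zeta^a\,\Pi_\gamma\,d\zeta,\qquad
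h_k=\frac1{2\pi i}\sum_\gamma\int_\gamma\zeta^k\,\partial_x\Pi_\gamma\,d\zeta. \tag{7}$$
These definitions extend by homogeneity under $(x,\tau)\mapsto(R^nx,R^2\tau)$.

**Theorem B.** *Let $M=M_\tau$ be any ALE instanton of type $E_6$, $E_7$ or $E_8$.*

**(a)** *For each unit $q$ there is a neighbourhood $\mathcal U$ of $X_q$ among real polynomials with the following property. For all large $R$, (7) is a field on $R^n\mathcal U$. Its zero set, with the structure (3)–(4), is isomorphic through $x$ to a nonempty open subset of $M$. These subsets cover the complement of a compact set. The twistor line of the point $x$ is given, for $\lambda$ off the graph, by*
$$y(\lambda)=\wp(p(\lambda)),\qquad 2z(\lambda)=\wp'(p(\lambda)),\qquad
p(\lambda)=\frac1{2\pi i}\sum_\gamma\int_\gamma\frac{\Pi_\gamma\,d\zeta}{\lambda-\zeta}, \tag{8}$$
*where $\wp$ has invariants $g_2=-4A$, $g_3=-4B$, evaluated at $\lambda$.*

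**(b)** *Let $\mathcal R$ be the space of all germs obtained by continuing $\psi$ analytically along paths of real polynomials. The component of $\{\psi=0,\det H\ne0\}\subset\mathcal R$ containing the set in (a) is isomorphic to $M^\circ$. The set $M\setminus M^\circ$ is compact and has Hausdorff dimension at most $2$. Thus $M$ is the metric completion of this component.*

**(c)** *On a dense open subset of $M$ the continuation is still given by (7), with the graph moved by an isotopy that avoids the zeros of $4A^3+27B^2$ and the periods continued along it.*

**(d)** *If $0,\infty\notin\mathcal W_q$, a GLT potential for $M$ is*
$$L(x)=\operatorname{Re}\frac1{2\pi i}\sum_\gamma\int_\gamma\frac{d\zeta}{\zeta^2}\int_{R^nX_q(\zeta)}^{x(\zeta)}\Pi_\gamma(x',\zeta)\,dx'.$$

So the metrics are described by $3,5,9$ explicit constraints on $7,9,13$ real variables. As with the $D_k$ constraint in [CH, I], we do not solve the constraints in closed form.

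On the constraint locus, the integrals $h_k$ are finite sums of residues along the twistor line.

**Theorem C.** *Let $x,y,z$ be multiplets on a hyperkähler four-manifold, with $x$ of degree $n\ge4$. Suppose they satisfy a homogeneous equation $f(x,y,z,\zeta)=0$, and that $dy\wedge dx=f_z\,\omega$. Let $m\in M^\circ$ be a point where $f_y,f_z$ are nonzero polynomials with no common zero in $\mathbb P^1$. Then the field of Proposition 1 below has, at $m$,*
$$h_k=-\sum_{f_z(\zeta)=0}\operatorname{Res}\frac{\zeta^kf_x}{f_yf_z}\,d\zeta. \tag{9}$$

This applies to the ALE spaces of types $D$ and $E$. In type $E$ it is a sum over the $12$, $18$ or $30$ zeros of $z$, analogous to the sum over centres in the Gibbons–Hawking potential.

## 2. Proof of Theorem A

### Closedness

For $k\le c\le k+n-3$, define on the ambient space
$$\omega_{k,c}=\sum_{a\le c<b}h_{a+b-k-1}\,dx_a\wedge dx_b.$$
In $d\omega_{k,c}$, the coefficient of $dx_l\wedge dx_a\wedge dx_b$ depends only on $l+a+b$. The terms with $l\le c$ cancel by symmetry in $l,a$. Those with $l>c$ cancel by symmetry in $l,b$. Hence $\omega_{k,c}$ is closed.

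Direct subtraction gives
$$\omega_{k,c}-\omega_{k,c-1}=dx_c\wedge d\psi_{c-k-1}.$$
So on $N$ the form (3) equals $\omega_{k,k}$.

For a potential $L$ we have
$$\omega_{0,0}=dx_0\wedge dL_{x_1},\qquad \omega_{1,1}=dx_0\wedge dL_{x_0}+dx_1\wedge dL_{x_1}.$$
These are the GLT forms of [I, §3]. To compare conventions, our $x_a$ is $i^j$ times his $x_{j-a}$, and our $\omega$ is $i$ times his $\omega_N$.

### The tangent space

The linear algebra here is that of Padé approximants and the Christoffel–Darboux formula. Write $h[\phi]=\sum h_k\phi_k$ for $\phi\in\mathcal P^r_{2n-4}$. At a point of $N$ put
$$T=\{\alpha\in\mathcal P_n^r:\ h[\zeta^a\alpha]=0\text{ for }0\le a\le n-4\},$$
$$E=\{P\in\mathcal P_{n-1}^r:\ h[\zeta^aP]=0\text{ for }0\le a\le n-3\}.$$
Since $H$ is invertible, each list of conditions is independent. Thus $\dim T=4r$ and $\dim E=2r$, and $N$ is a manifold with complexified tangent space $T$.

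Multiplication $\mathcal P_1\otimes E\to T$ is an isomorphism. Indeed, suppose $P+\zeta Q=0$ with $P,Q\in E$. Then $\deg Q\le n-2$ and $h[\zeta^aQ]=0$ for all $a\le n-2$, so $Q=0$.

Let $\hat h(\lambda)=\sum_{k=0}^{2n-4}h_k\lambda^{-k-1}$. Split $\hat h\alpha=\tilde\alpha+R_\alpha$ into its polynomial part and its negative powers. By the symmetry of the $h_k$,
$$W(\alpha,\alpha'):=\alpha\cdot\tilde\alpha'-\alpha'\cdot\tilde\alpha=\alpha'\cdot R_\alpha-\alpha\cdot R_{\alpha'}.$$
The first expression is a polynomial whose $\lambda^k$ coefficient is $\omega_{k,k}(\alpha,\alpha')$. On $T$ we have $R_\alpha=O(\lambda^{2-n})$, so the second expression shows $\deg W\le2$. Hence $W=\omega(\lambda)$ on $T$.

On $E$ we have $R_P=O(\lambda^{1-n})$, so $W(P,Q)$ is a constant $\epsilon(P,Q)$. Also $R_{\lambda P}=\lambda R_P$. Therefore
$$\omega(lP,l'Q)=l\,l'\,\epsilon(P,Q)\qquad(l,l'\in\mathcal P_1). \tag{10}$$

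Let $K(\zeta,\eta)=\sum(H^{-1})_{ab}\zeta^a\eta^b$. For $c\in\mathbb C^r$ and $a\le n-2$ we have $h[\zeta^aK(\zeta,\eta)c]=\eta^ac$. Hence $S_{\eta,c}=(\zeta-\eta)K(\zeta,\eta)c$ lies in $E$. It satisfies $S_{\eta,c}(\eta)=0$ and $\tilde S_{\eta,c}(\eta)=c$. Evaluating $W$ at $\lambda=\eta$ gives
$$\epsilon(Q,S_{\eta,c})=Q(\eta)\cdot c\qquad(Q\in E). \tag{11}$$
In particular $\epsilon$ is nondegenerate.

### Reality and the metric

By (2), the map $*$ preserves $E$. Its square on $E$ is $-1$. Evaluating $W$ at $0$ and at $\infty$ gives
$$\epsilon(P,Q)=\sum_{b\ge1}\big(P_0\cdot h_{b-1}Q_b-Q_0\cdot h_{b-1}P_b\big)
=\sum_{b\le n-2}\big(Q_{n-1}\cdot h_{n-2+b}P_b-P_{n-1}\cdot h_{n-2+b}Q_b\big).$$
Substituting $P^*,Q^*$ in the second sum and using (2) yields $\epsilon(P^*,Q^*)=\overline{\epsilon(P,Q)}$.

So $\epsilon(P,Q^*)$ is a nondegenerate Hermitian form. By Gram–Schmidt, $E$ is an $\epsilon$-orthogonal sum of planes with bases $P_i,P_i^*$ and $\epsilon(P_i,P_i^*)=s_i=\pm1$. On the real tangent space we can therefore write
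$$dx=\sum_i(P_iU_i+P_i^*U_i^*),$$
where the coefficients of the $U_i$ form a complex coframe. Now (10) becomes (1).

Expanding $S_{\eta,c}$ in this basis by means of (11) gives
$$(\zeta-\eta)K(\zeta,\eta)=\sum_is_i\big(P_i^*(\zeta)P_i(\eta)^T-P_i(\zeta)P_i^*(\eta)^T\big).$$
The only nonzero pairings among the $U_i,U_i^*$ are $g^{-1}(U_i^*(\zeta),U_i(\eta))=2s_i(\zeta-\eta)$. This proves (4).

### Optimality

We may take $r=1$. For larger $r$, use scalar matrices and restrict to one factor.

Any constants $h_0,\dots,h_{2n-4}$ satisfying (2) are realized by a quadratic potential with $\psi=0$ at a prescribed point. Let $h^0$ have $h^0_{n-2}=1$ and all other entries zero. It gives an invertible $H$ and a positive metric. Put
$$D(h)=\bigwedge_{a=0}^{n-4}\sum_bh_{a+b}\,dx_b.$$

Let $\delta$ be small, satisfy (2), and vanish on $S$. By hypothesis there is a single two-form $\Theta$, independent of $\delta$, such that
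$$\big(\Theta-\omega_{0,0}(h^0+\delta)\big)\wedge D(h^0+\delta)=0.$$
This identity is polynomial in $\delta$. Since $S$ is stable under conjugation, it holds for all complex $\delta$ vanishing on $S$. Its part of top degree says
$$dx_0\wedge\bigwedge_{a=-1}^{n-4}\ \sum_{b=1}^n\delta_{a+b}\,dx_b=0.$$

If $\delta$ is the indicator function of a residue class modulo $n$, these factors are distinct coordinate differentials. Their product is then nonzero. So $S\cap[0,2n-4]$ meets all $n$ residue classes. Within this range the class of $j-2$ is the conjugate pair $\{j-2,3j-2\}$, and $S$ must contain both members. Hence $|S|\ge n+1$. ∎

## 3. The field of a multiplet

We need a version of the correspondence of [DM] that allows arbitrary graphs and is independent of all choices.

Let $x$ be a multiplet of degree $n\ge4$ on a hyperkähler four-manifold. A *conjugate coordinate* is a local holomorphic section $p$ of $\mathcal O(2-n)$ on $\mathcal Z$ with $\omega=dp\wedge dx$ on the fibres. Where $dx\ne0$, these exist locally by integration. Two of them differ locally by a function of $(x,\zeta)$.

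For $m\in M^\circ$, choose a cell decomposition of $\mathbb P^1$ and a conjugate coordinate $p_F$ near $\ell_m(F)$ for each closed face $F$. If an edge $\gamma$ has $F$ on its left and $F'$ on its right, put
$$\Pi_\gamma(x,\zeta)=p_{F'}-p_F.$$
With these functions, (7) defines a holomorphic germ $\psi^m$ at $x(m)$.

**Proposition 1.** *The germ $\psi^m$ is independent of the choices and is a field. For $m'$ near $m$, the germ $\psi^{m'}$ is represented by the same function. Moreover $x(m)\in N$, and $x:M\to N$ is an isomorphism of hyperkähler structures near $m$.*

*Proof.* The map $(\zeta,x)$ is a submersion along $\ell_m$. So the graph of any polynomial $x'$ close to $x(m)$ lifts to a smooth section $s$ of $\mathcal Z$ close to $\ell_m$.

Along $s$, two conjugate coordinates differ by a holomorphic function of $\zeta$. Hence for $\phi\in\mathcal P_{n-4}$ the two-form $s^*(\phi\,d\zeta\wedge dp)$ is globally defined and independent of the choice of $p$. Stokes' theorem on each face gives
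$$\sum_a\phi_a\psi_a(x')=\frac1{2\pi i}\int_{\mathbb P^1}s^*(\phi\,d\zeta\wedge dp).$$
This proves independence. The same choices serve for all $m'$ near $m$. Taking $s=\ell_{m'}$, which is holomorphic, gives $\psi(x(m'))=0$.

The real structure of $\mathcal Z$ pulls $\phi\,d\zeta\wedge dp$ back to the conjugate of $\phi^*d\zeta\wedge dp^*$, where $p^*$ is again a conjugate coordinate. It also reverses the orientation of $\mathbb P^1$. That sign cancels the sign from conjugating $2\pi i$, so $\psi$ satisfies the reality condition. The other field equations follow by differentiating (7).

At $m$ write $\omega=U\wedge U^*$ and
$$dx=PU+QU^*,\qquad dp_F=P_FU+Q_FU^*.$$
Here $P,Q\in\mathcal P_{n-1}$, and $P_F,Q_F$ are holomorphic sections of $\mathcal O(1-n)$ on $F$. The equation $\omega=dp_F\wedge dx$ says
$$P_FQ-Q_FP=1.$$
Across $\gamma$, the jumps of $P_F$ and $Q_F$ are $P\,\partial_x\Pi_\gamma$ and $Q\,\partial_x\Pi_\gamma$. So for $\phi\in\mathcal P_{n-3}$,
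$$h[\phi P]=-\frac1{2\pi i}\sum_F\int_{\partial F}\phi P_F\,d\zeta=0.$$
The same holds for $Q$, and thus $P,Q\in E$.

Consider the Bezoutian
$$K_0(\zeta,\eta)=\frac{Q(\zeta)P(\eta)-P(\zeta)Q(\eta)}{\zeta-\eta}.$$
For $\phi\in\mathcal P_{n-2}$ and $\eta$ off the graph, Cauchy's formula gives
$$h[\phi K_0(\cdot,\eta)]=-\frac1{2\pi i}\sum_F\int_{\partial F}\phi(\zeta)\,\frac{Q_F(\zeta)P(\eta)-P_F(\zeta)Q(\eta)}{\zeta-\eta}\,d\zeta=\phi(\eta). \tag{12}$$
In both computations the integrands are regular at $\infty$, by their degrees.

By (12), $H$ is invertible and $K=K_0$. Then (11) gives $\epsilon(P,Q)=1$, so $P,Q$ is a basis of $E$. Hence $dx$ is an isomorphism onto the tangent space of $N$. By (10) it pulls the form (3) back to $U\wedge U^*$. The same argument applies at all nearby points. ∎

We record two further facts.

First, apply Cauchy's formula to the $p_F$ along $\ell_m$ and sum over the faces. For $\lambda$ inside $F$ this gives
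$$p_F(\lambda)=\frac1{2\pi i}\sum_\gamma\int_\gamma\frac{\Pi_\gamma\,d\zeta}{\lambda-\zeta}. \tag{13}$$

Second, $K_0$ is defined and continuous on all of $M$, since $2(\zeta-\eta)^2K_0=g^{-1}(dx(\zeta),dx(\eta))$. Outside $M^\circ$, the polynomials $P,Q$ have a common zero in $\mathbb P^1$. Therefore
$$\text{the coefficient matrix of }K_0\text{ is }H^{-1}\text{ on }M^\circ\text{ and is singular on }M\setminus M^\circ. \tag{14}$$

**Proof of Theorem C.** Write $dy=P_yU+Q_yU^*$ and $dz=P_zU+Q_zU^*$. The hypothesis on $\omega$ gives $P_yQ-Q_yP=f_z$. Differentiating $f=0$ gives
$$-\frac{f_xP}{f_yf_z}=\frac{P_y}{f_z}+\frac{P_z}{f_y},$$
and likewise for $Q$. The last term is regular at the zeros of $f_z$.

Let $h'$ be the right side of (9). For $\phi\in\mathcal P_{n-2}$ and generic $\eta$,
$$h'[\phi K_0(\cdot,\eta)]=\sum_{f_z=0}\operatorname{Res}\ \phi(\zeta)\,\frac{Q_y(\zeta)P(\eta)-P_y(\zeta)Q(\eta)}{f_z(\zeta)(\zeta-\eta)}\,d\zeta.$$
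The only other pole of this form on $\mathbb P^1$ is at $\eta$, with residue $-\phi(\eta)$. So $h'$ also satisfies (12). The Hankel matrices of $h$ and $h'$ therefore have the same inverse, and $h=h'$. ∎

## 4. Conjugate coordinates on the faces of the solid

Let $\ell_q=(X_q,Y_q,Z_q)$ be the flat twistor line. We regard it as lying in the family of hypersurfaces (5), with coordinates $(\zeta,x,y,z,\tau)$, at $\tau=0$.

Along $\ell_q$ we have $(z,3y^2+A)\ne(0,0)$. Indeed, the cubic is smooth where $X_q\ne0$, and $Z_q\ne0$ where $X_q=0$.

**Lemma 2.** *For each closed face $F$ of $\mathcal W_q$ there is a holomorphic section $p_F$ of $\mathcal O(2-n)$, defined near $\ell_q(F)$ in this family, with*
$$\wp(p_F)=y,\qquad\wp'(p_F)=2z.$$
*If $\gamma$ has $F$ on its left and $F'$ on its right, then $p_{F'}-p_F$ is the period (6).*

*Proof.* We first work on $\ell_q$. Put $y=sY_q$. Then $y^3+Ay+B=Y_q^3\,C_\beta(s)$, where
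$$C_\beta(s)=s^3-1+\beta\quad(E_6,E_8),\qquad C_\beta(s)=s(s^2-1+\beta)\quad(E_7).$$
In an open face $\beta\notin[-\infty,0]$, so $C_\beta(s)\notin(-\infty,0]$ for all $s\ge1$. Using principal roots, define
$$p_F=-\frac{I(\beta)}{2w},\qquad I(\beta)=\int_1^\infty\frac{ds}{\sqrt{C_\beta(s)}}.$$
This is holomorphic on the open face. It is the integral of $dy/2z$ from infinity to $(Y_q,Z_q)$ along the path $(sY_q,\,w^3\sqrt{C_\beta(s)})$. Hence $\wp(p_F)=Y_q$ and $\wp'(p_F)=2Z_q$. At the face centre these identities hold by continuity.

Near a boundary point of $F$ the cubic is smooth. The solutions of $\wp(p)=Y_q$, $\wp'(p)=2Z_q$ therefore form an unramified covering of a small disc. So $p_F$ extends holomorphically across $\partial F$, including the vertices.

The function $\wp(p;g_2,g_3)$ is meromorphic in all three variables. Consider
$$(\zeta,x,\tau,p)\longmapsto(\zeta,x,\wp(p),\wp'(p)/2,\tau).$$
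By the homogeneity of $\wp$, this map is well defined for $p\in\mathcal O(2-n)$. The $p$-derivative of $(y,z)$ is $(2z,3y^2+A)$, which is nonzero along $\ell_q$. So the map is a local biholomorphism along the compact graph of $p_F$. It is injective on that graph, hence on a neighbourhood of it. Its inverse extends $p_F$ as required.

Near $\ell_q(\gamma)$, both $p_{F'}-p_F$ and (6) are continuous sections of the period lattice of $dy/2z$. It is enough to compare them at one point.

Across $\gamma$ the root $\sqrt\beta$ changes sign, so the two boundary values of $w$ are opposite. At the midpoint, $\beta=0$ and $\sqrt{e_1}$ is the boundary value $w$ from $F$. Approaching the midpoint from each face along $\beta>0$ gives
$$p_F=-\frac{I(0)}{2w},\qquad p_{F'}=\frac{I(0)}{2w}.$$
The difference is $I(0)/\sqrt{e_1}$, which is (6). ∎

## 5. Proof of Theorem B

**Step 1: points near infinity.** The rescaling $\xi\mapsto\xi/R$ identifies $M_\tau$ with $M_{\tau/R^2}$, and all our formulas are homogeneous. So taking $R$ large is equivalent to taking $R=1$ and $\tau$ small.

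Suppose $\tau$ is small and regular and $\ell_m$ is close to $\ell_q$. Then $m\in M^\circ$. For fixed $\zeta$ and $\tau$, the coefficients $A,B$ depend only on $x$. So the functions of Lemma 2 satisfy
$$dp_F\wedge dx=\frac{dy\wedge dx}{2z}=\omega.$$
They are conjugate coordinates. By Proposition 1, $\psi^m$ is the germ of the explicit function (6)–(7). By (13), formula (8) holds at $m$.

Such points $m$ exist for every small regular $\tau$. Indeed, $\mu$ is a submersion wherever $G$ acts freely, and by (Q2) this includes the points representing $q$.

Now fix $\tau$, and let $m_i=[\xi_i]$ leave every compact subset of $M$. Put $R_i=|\xi_i|$. A subsequence of $\xi_i/R_i$ converges to a unit vector in $\mu^{-1}(0)$, so the rescaled lines converge to some $\ell_q$. The preceding argument then applies to $m_i$ for large $i$ in this subsequence. Also $R_i^{-n}x(m_i)\to X_q\ne0$. It follows that $M\setminus M^\circ$ is compact and that $x:M\to\mathcal P_n$ is proper.

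**Step 2: the exceptional set.** If $m\notin M^\circ$, then $\ell_m$ meets the locus $z=3y^2+A=0$. On this locus $4A^3+27B^2=0$. That is a polynomial equation in $x$ with nonzero constant leading coefficient. So the locus is a curve in the hypersurface (5), finite over $\mathbb P^1$.

Only finitely many $S_{\tau(\zeta)}$ are singular, so the preimage of this locus in $\mathcal Z$ is also a complex curve. Its projection to $M$ has Hausdorff dimension at most $2$.

Removing a closed set of Hausdorff dimension at most $2$ from a Riemannian four-manifold neither disconnects it nor changes its distances. Hence $M^\circ$ is connected, and its completion is $M$.

**Step 3: proof of (b).** Define $\iota(m)=\psi^m$. By Proposition 1 and Steps 1 and 2, $\iota$ is a local isomorphism from the connected manifold $M^\circ$ to
$$N=\{\psi=0,\ \det H\ne0\}\subset\mathcal R.$$
The space $\mathcal R$ is Hausdorff by the identity theorem.

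*The map $\iota$ is injective.* Suppose $\iota(m)=\iota(m')$. Then there is a local isometry taking $m$ to $m'$ and preserving $\omega$ and $x$. Since $M$ is complete, simply connected and real analytic, it extends to a global isometry $\varphi$ [KN, Ch. VI, §6]. By analyticity $\varphi$ still preserves $\omega$ and $x$.

Choose $\zeta$ with $S_{\tau(\zeta)}$ smooth. Then $\varphi$ acts biholomorphically on each smooth affine cubic $x=\text{const}$ and preserves $dy/2z$. It extends to an automorphism of the elliptic curve which fixes the point at infinity and has derivative $1$ there. Such an automorphism is the identity. These cubics fill a dense set, so $\varphi=\mathrm{id}$ and $m=m'$.

*The image of $\iota$ is closed.* Suppose $\iota(m_i)\to\nu\in N$. Since $x$ is proper, a subsequence of the $m_i$ converges to some $m\in M$. The matrix of $K_0$ at $m$ is then $H(\nu)^{-1}$, which is invertible. By (14), $m\in M^\circ$, and so $\nu=\iota(m)$.

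Thus $\iota$ is an isomorphism onto a component of $N$.

**Step 4: proof of (a).** Take $R=1$ and $\tau$ small. By Step 1 and analyticity, (7) is a field on a fixed neighbourhood of $X_q$ for all small regular $\tau$. By continuity the same holds for all small real $\tau$.

Apply Proposition 1 and Lemma 2 to flat $\mathbb C^2$, with the multiplet $q\mapsto X_q$. This gives $\psi=0$ and $\det H\ne0$ at $(x,\tau)=(X_q,0)$. By the implicit function theorem, $X_q$ has a neighbourhood $\mathcal U$ in which, for all small $\tau$, the zero set of $\psi$ is connected and $\det H\ne0$.

By Step 1 this zero set meets $\iota(M^\circ)$. By Step 3 it is contained in $\iota(M^\circ)$. Formula (8) holds on an open part of it, hence on all of it by analyticity. The subsequence argument of Step 1 shows that these sets cover the complement of a compact set.

**Step 5: proof of (c).** Continue $\psi$ along paths of complex polynomials as well. Let $N_{\mathbb C}$ be the component of $\{\psi=0,\det H\ne0\}$ containing $\iota(M^\circ)$. It is a connected complex four-manifold in which $\iota(M^\circ)$ is maximally totally real.

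Let $N'\subset N_{\mathbb C}$ be the set where $4A^3+27B^2$ is nonzero and has the largest number of distinct zeros in $\mathbb P^1$. Its complement is a proper analytic subset. So $N'$ is path connected and meets $\iota(M^\circ)$ in a dense open set.

Join any point of that set, by a path in $N'$, to a point covered by (a). Along the path the zeros move without colliding. Extend their motion to an isotopy of the sphere, move the graph by it, and continue the periods.

By Lemma 2, the signed sum of the $\Pi_\gamma$ at each vertex is zero. This identity persists under continuation. By Cauchy's theorem, a small displacement of the graph therefore leaves (7) unchanged. So the integrals over the moving graph give the analytic continuation along the path.

**Step 6: proof of (d).** Let $L^c$ be the integral before taking the real part. Differentiating under the integral sign gives $L^c_{x_{a+2}}=\psi_a$, and shows that $L^c_{x_ax_b}$ depends only on $a+b$. By the reality of $\psi$, the function $\overline{L^c}$ has the same two properties on real polynomials. Hence so does $L$. ∎

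## 6. A check on signs and constants

Formulas (7) and (9) can be evaluated independently in the flat case. Take $E_8$, $\tau=0$ and $q=(1,0)$, and compute $h[Y_q]$.

At each of the 30 zeros of $Z_q$ we have $B=-Y_q^3$ and $4X_qZ_q'=-Y_q^2$. Each therefore contributes $-10/3$ to (9), for a total of $-100$.

In (7) we have $\partial_x\Pi_\gamma=-5\Pi_\gamma/(6x)$. Substituting $\rho=Y_q/e_1$ on each of the 60 half-edges of the dodecahedron gives
$$-\frac{150}{\pi}\int_1^\infty\frac{ds}{\sqrt{s^3-1}}\int_0^1\frac{\rho\,d\rho}{\sqrt{1-\rho^3}}=-\frac{150}{\pi}\cdot\frac{2\pi}3=-100.$$
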